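\documentclass{appolb}
\newcommand{\lam}{\mbox{$\Lambda^0$}}

\begin{document}
\title{Intrinsic Strangeness and $\lam$ Polarization in Deep-Inelastic
Scattering without a Fragmentation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a generator-independent test of the spin correlation between valence
quarks and intrinsic strangeness. At any $x_F$, the combination
$2\sigma_nP_n-\sigma_pP_p$ of $\lam$ yields and polarizations in neutrino
scattering selects the isoscalar nucleon remnant. The vector diquark and the
$\Sigma^\star$ decays that it feeds cancel, and for a valence remnant what is
left is proportional to the correlation. Conversely, if this combination
vanishes, we construct a hadronization that reproduces the proton and neutron
data with unpolarized strangeness. The NOMAD measurements give a $\lam$
polarization of $0.10\pm0.10$ for the isoscalar remnant and $-0.33\pm0.07$ for
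the isovector one. They therefore do not imply the anticorrelation previously
inferred from them. We also prove that the enhanced $\Sigma^\star$ polarization
used in that inference is impossible for a rotationally invariant wave function.
Predictions for charged-lepton beams are given.
\end{abstract}

\section{Introduction}
A $\lam$ formed from the nucleon remnant in deep-inelastic scattering (DIS) may
reveal how the spin of the strange sea is correlated with that of the struck
quark~\cite{EKK}. Its longitudinal polarization has been measured with neutrinos
in bubble chambers~\cite{bubble} and by NOMAD~\cite{NOMAD}, and with charged
leptons by HERMES~\cite{hermes}, COMPASS~\cite{compass} and CLAS12~\cite{clas}.
Ellis, Kotzinian and Naumov~\cite{Naumov,EKN} combined $SU(6)$ wave functions
with the Lund generator and fitted the NOMAD data. For valence quarks they
obtained a correlation coefficient $C_{sq}=-0.35\pm0.05$ or $-0.25\pm0.05$,
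depending on the variant of the model. The later study~\cite{EKNS} retained these
values.

The difficulty is that the remnant diquark is itself polarized, and polarizes the
$\lam$ through $\Sigma^\star$ decay, as Bigi noted~\cite{Bigi}. Liang and
Liu~\cite{LL} modelled this effect at NOMAD energies, and NOMAD attributed its
proton--neutron difference to hyperon decays~\cite{NOMAD}. A fitted $C_{sq}$ thus
depends on the hadronization model used to subtract the diquark term. Recent work
also relies on specific models. Zhao {\it et al.}~\cite{Zhao} keep only the
scalar diquark, and so obtain no spin transfer from the remnant. The
string+${}^3P_0$ model has been extended to baryons and applied to transverse
polarization in DIS~\cite{Kerbizi}. The fracture-function fit~\cite{CM} covers
unpolarized production.

We show that the subtraction can be made with data alone. The tool is the isospin
decomposition of the remnant, long used for inclusive structure
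functions~\cite{isospin}. We know of no earlier use of it to isolate $C_{sq}$.
The relations are derived in Sec.~\ref{sec:method} and applied to published data
in Sec.~\ref{sec:results}. No simulation is used.

\section{Method of Calculation\label{sec:method}}
The target is unpolarized and the $z$ axis follows the exchanged boson. The
struck quark has polarization $P_q$ before absorption, with $P_q=1$ in
charged-current neutrino--quark scattering. For any kinematic bin, $\sigma_N$ is
the cross section for $\nu N\to\mu^-\lam X$ and $P_N$ is the longitudinal $\lam$
polarization. We put $A_N=\sigma_NP_N$ and $r=\sigma_n/\sigma_p$. We use three
assumptions, whose limits are examined in Sec.~\ref{sec:frag}.

{\bf (i)} Isospin is conserved. This covers prompt production and all strong
decays, but not $\Sigma^0\to\lam\gamma$.

{\bf (ii)} After the sum over unobserved hadrons, $\lam$ production is invariant
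under isospin rotations of the remnant alone. Since the $\lam$ is an isoscalar,
this holds at leading twist both for fracture functions~\cite{TV} and for
struck-quark fragmentation. It also holds for a string whose ends exchange no
isospin information.

{\bf (iii)} As in~\cite{EKN}, a $\lam$ from a valence remnant learns of the struck
quark's spin only through the spins of an $S$-wave diquark and of an $s$ quark.
This assumption is needed only to interpret the result in terms of $C_{sq}$.

\subsection{Remnant Isospin and Intrinsic Strangeness\label{sec:iso}}
Let $a_q$ remove a quark of flavour $q$ with given momentum and spin. The pair
$(a_d,-a_u)$ is an isospin doublet. Acting on the nucleon doublet, it produces an
isoscalar state $|S\rangle$ and an isovector triplet $|V,m\rangle$:
\begin{equation}
\begin{array}{ll}
a_d|p\rangle=|V,+1\rangle, &
a_d|n\rangle=|S\rangle+\frac{1}{\sqrt2}|V,0\rangle,\\[1mm]
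a_u|n\rangle=-|V,-1\rangle,\qquad &
a_u|p\rangle=|S\rangle-\frac{1}{\sqrt2}|V,0\rangle .
\end{array}\label{eq:WE}
\end{equation}
These states are unnormalized and may have any Fock content.

Let $O$ count the $\lam$'s in the bin, with weight one or weighted by a spin
component. By (i) and (ii), $O$ commutes with the isospin of the remnant. Hence
$\langle S|O|V,m\rangle=0$, and $\langle V,m|O|V,m\rangle$ does not depend on
$m$. A $W^+$ removes a $d$ quark, or a $\bar u$, which changes the isospin in the
same way. Labelling the two contributions by the remnant isospin, and summing
over spins and momenta, we get
\begin{equation}
\sigma_p=\sigma_1,\quad \sigma_n=\sigma_0+{\textstyle\frac12}\sigma_1,\qquad
A_p=A_1,\quad A_n=A_0+{\textstyle\frac12}A_1 .\label{eq:dec}
\end{equation}
The polarizations $P_I=A_I/\sigma_I$ of the two channels are therefore
observables:
\begin{equation}
P_1=P_p,\qquad P_0=\frac{2rP_n-P_p}{2r-1}.\label{eq:proj}
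\end{equation}
Everything that originates in an isovector remnant cancels in $P_0$, including
diquark break-up and strong decay chains of any length. Neither $SU(6)$ nor a cut
on $x_F$ was used. In the target region, $P_0$ and $P_1$ are ratios of polarized
to unpolarized fracture functions.

For a valence remnant of isospin $I$ we write the polarization of the $s$ quark
as $C_IP_q$. The pair of valence quarks is antisymmetric in colour and symmetric
in space, so its spin equals $I$. The model of~\cite{EKN} attaches the $s\bar s$
pair to the struck quark and takes $C_0=C_1=C_{sq}$.

Alternatively, the three valence quarks may stay in the $SU(6)$ nucleon state,
whose spin $\vec\Sigma/2$ is correlated with the $s$ quark in an arbitrary way.
For $I=0$ we then have $\vec\sigma_q=\vec\Sigma$. For $I=1$ the projection
theorem gives $\vec\sigma_q\to-\vec\Sigma/3$. Thus
\begin{equation}
C_0=\langle\Sigma^z\sigma_s^z\rangle,\qquad C_1=-C_0/3 ,\label{eq:core}
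\end{equation}
and an intact core cannot be anticorrelated in both channels. In either picture
$C_0$ determines $C_1$.

\subsection{Hyperon Polarization from Scalar and Vector Diquarks\label{sec:pol}}
{\bf Scalar diquark.} By (iii), the only spin information in the remnant is the
density matrix $\rho_s=(1+C_0P_q\sigma^z)/2$. Any hadronization is linear in
$\rho_s$, so
\[
\sigma_0={\rm Tr}\,\rho_sE,\qquad A_0={\rm Tr}\,\rho_sF,\qquad -E\le F\le E,
\]
for some $2\times2$ matrices $E$ and $F$. After integration over azimuth both are
diagonal. A reflection in a plane containing the $z$ axis reverses $\sigma^z$ and
the longitudinal $\lam$ polarization, but preserves the yield. It follows that
$E=e\cdot1$ and $F=e\kappa\sigma^z$, whence
\begin{equation}
P_0=\kappa\,C_0P_q,\qquad |\kappa|\le1 .\label{eq:P0}
\end{equation}
In particular, {\em uncorrelated strangeness implies}
\begin{equation}
\sigma_pP_p=2\sigma_nP_n ,\label{eq:null}
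\end{equation}
{\em however the remnant hadronizes.}

The sign of $\kappa$ follows if the $s$ quark keeps its spin in recombination and
decay, as assumed in~\cite{EKN,GH}. Within a hyperon multiplet of spin $J$ we have
$\vec\sigma_s\to g\vec J$, where $g=2$, $2/3$ and $-2/3$ for $\lam$,
$\Sigma^\star$ and $\Sigma^0$. An $s$ quark of polarization $p$ and unpolarized
light quarks give a hyperon density matrix proportional to $1+pgJ_z$. The final
$\lam$ then has polarization $p\,g^2J(J+1)/3$, that is $p$, $5p/9$ and $p/9$
respectively. So $\kappa$ is an average of non-negative numbers, with zero
assigned to hyperons that do not contain the $s$ quark in question. For
neutrinos, $P_0$ therefore has the sign of $C_0$.

{\bf Vector diquark.} A static wave function of an unpolarized nucleon gives a
rotationally invariant joint spin state of the struck quark, diquark and $s$
quark. Projecting the last two onto a hyperon of spin $J$ preserves this
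invariance, so
\[
P_\Lambda=P_q\,g\,\langle\sigma_q^zJ_z\rangle
={\textstyle\frac13}P_q\,g\,\langle\vec\sigma_q\cdot\vec J\rangle .
\]
The eigenvalues of $\vec\sigma_q\cdot\vec J$ are $J$ and $-(J+1)$. For any
correlation of the strange sea we obtain
\begin{equation}
-\frac59\le\frac{P_\Lambda(\Sigma^\star)}{P_q}\le\frac13,\qquad
-\frac19\le\frac{P_\Lambda(\Sigma^0)}{P_q}\le\frac13 .\label{eq:floor}
\end{equation}
If the quark and diquark have total spin $1/2$, as in $SU(6)$, adding the $s$
quark gives at most spin 1. For the $\Sigma^\star$ this selects the eigenvalue
$-5/2$. The limit $-5/9$ is thus already reached with unpolarized strangeness.

The fits~\cite{EKN,EKNS} use instead
\[
\frac{P_\Lambda(\Sigma^\star)}{P_q}=-\frac53\,\frac{1-C_{sq}}{3-C_{sq}}
=-\frac59+\frac{10}{9}\,\frac{C_{sq}}{3-C_{sq}},
\]
which violates (\ref{eq:floor}) for every $C_{sq}<0$. The spin state behind this
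formula singles out the boson axis. It cannot come from a static nucleon wave
function.

\subsection{Dependence on the Fragmentation Model\label{sec:frag}}
Relation (\ref{eq:null}) has a converse: {\em any $r>1/2$ and
$-2/3\le P_p\le0$ that satisfy it can be reproduced with $C_0=C_1=0$.}

To see this, take the $SU(6)$ wave function and $P_q=1$. The vector diquark has
$S_z=-1$ with probability $2/3$ and $S_z=0$ with probability $1/3$, so each of its
quarks has polarization $-2/3$~\cite{Bigi,LL}. Let it hadronize in three
isospin-conserving ways.
\begin{enumerate}
\item It joins an unpolarized $s$ quark in a $\Sigma^\star$. This gives
$P_\Lambda=-5/9$.
\item One of its quarks becomes an $s$ quark by emitting a kaon along the axis.
The kaon carries no $J_z$, so the $s$ quark inherits the polarization $-2/3$. It
forms a $\lam$ with the other quark and a new, unpolarized one. Averaged over the
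new quark, the spin-singlet projector is a multiple of the identity, so
$P_\Lambda=-2/3$.
\item It breaks up, and a $\lam$ forms around an unpolarized $s$ quark. This gives
$P_\Lambda=0$.
\end{enumerate}
If the first two routes have weights $f_\star$ and $f_K$, then
\[
P_1=-{\textstyle\frac59}f_\star-{\textstyle\frac23}f_K ,
\]
which covers the whole interval. The scalar diquark gives $P_0=0$ by
(\ref{eq:P0}), and its $\lam$ yield can be chosen to match $r$. This proves the
converse.

A large $\Sigma^\star$ yield is not needed: $f_\star=0.2$ and $f_K=0.25$ give
$P_1=-0.28$. We do not claim that these routes are the actual dynamics. They show
that, for $P_1$ in this range, generator-independent evidence for a correlation
can come only from $P_0$.

In a real sample, (\ref{eq:P0}) is replaced by
\begin{equation}
P_0=\lambda C_0+\Delta_\Sigma+\Delta_W+\Delta' ,\label{eq:real}
\end{equation}
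where $\lambda$ is $\kappa$ times the share of scalar valence remnants in
$\sigma_n-\sigma_p/2$. The three corrections are as follows.

{\bf $\Sigma^0$ decay.} It does not cancel, since $\Sigma^\pm$ do not decay in the
same way. Averaged over the photon direction, the $\lam$ has $-1/3$ of the
$\Sigma^0$ polarization. Let $\sigma^\gamma_N$ be the cross sections for such
$\lam$'s, and $f$ their fraction on an isoscalar target. Then
\begin{equation}
|\Delta_\Sigma|\le\frac13\,
\frac{\sigma_n^\gamma+\sigma_p^\gamma/2}{\sigma_n-\sigma_p/2}
\le\frac{2f}{3}\,\frac{r+1}{2r-1}.\label{eq:sig}
\end{equation}

{\bf Finite $W$.} Assumption (ii) may fail at low hadronic mass $W$, but total
isospin is still conserved. For the Cabibbo-favoured light-quark current, $W^+p$
has $I=3/2$, while $W^+n$ has $I=3/2$ and $1/2$ with weights $1/3$ and $2/3$.
Therefore
\begin{equation}
P_{1/2}=\frac{3rP_n-P_p}{3r-1}\label{eq:half}
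\end{equation}
is the polarization in the $I=1/2$ channel at any $W$ and $Q^2$, given only (i).
Of the subtraction $A_p/2$ in (\ref{eq:dec}), the part $A_p/3$ is thus exact. If
the remaining $A_p/6$ is wrong by a factor $1+\delta$, then
$\Delta_W=\delta P_p/[3(2r-1)]$. This estimate omits interference between scalar
and vector diquarks, which is also absent from the Lund generator.

{\bf Other sources.} The term $\Delta'$ collects scattering on sea partons,
struck-quark fragmentation and weak decays. In~\cite{EKN} the sea-remnant term
vanishes when $C_{sq_{sea}}=0$, and struck-quark fragmentation is small at NOMAD
energies. We have no model-independent bound on $\Delta'$.

Our input is the NOMAD proton-like and neutron-like samples~\cite{NOMAD}, listed
in Table~\ref{tab:in}. Their purities are 76\% and 85\%. We assume that these
apply in every bin and that mistagging is independent of the polarization. Then
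\[
P'=0.76P_p+0.24P_n,\qquad P''=0.15P_p+0.85P_n .
\]
The numbers of true proton and neutron events are $0.76N'+0.15N''=3331$ and
$4756$. For a nearly isoscalar target this gives $r=1.43$, and the same value is
found in both $x_F$ intervals. Equation (\ref{eq:proj}) becomes
\begin{equation}
P_1=1.39P'-0.39P'',\qquad P_0=2.13P''-1.13P' .\label{eq:num}
\end{equation}

\begin{table}[htb]
\caption{NOMAD event numbers and longitudinal polarizations for the proton-like
($N',P'$) and neutron-like ($N'',P''$) samples. Errors are statistical, and the
decay parameter is $\alpha_\Lambda=0.642$.\label{tab:in}}
\begin{center}
\begin{tabular}{lcccc}\hline
 & $N'$ & $P'$ & $N''$ & $P''$\\ \hline
all $x_F$ & 3472 & $-0.26\pm0.05$ & 4615 & $-0.09\pm0.04$\\
$x_F<0$ & 2407 & $-0.29\pm0.06$ & 3201 & $-0.16\pm0.05$\\
$x_F>0$ & 1065 & $-0.23\pm0.09$ & 1414 & $0.01\pm0.08$\\ \hline
\end{tabular}
\end{center}
\end{table}

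\section{Results\label{sec:results}}
Table~\ref{tab:out} gives the polarizations of the two channels, averaged over the
NOMAD kinematics. {\em The isovector remnant is polarized at more than four
standard deviations. The isoscalar remnant, which tests the correlation, shows no
polarization.} The value of $P_1$ is the same on both sides of $x_F=0$. This
supports the finding of~\cite{Naumov,EKN} that remnant fragmentation extends to
$x_F>0$.

\begin{table}[htb]
\caption{Polarization for isovector and isoscalar remnants. The last column treats
the two samples as pure, which gives $r=1.33$.\label{tab:out}}
\begin{center}
\begin{tabular}{lccc}\hline
 & $P_1$ & $P_0$ & $P_0$, no unfolding\\ \hline
all $x_F$ & $-0.33\pm0.07$ & $0.10\pm0.10$ & $0.01\pm0.07$\\
$x_F<0$ & $-0.34\pm0.09$ & $-0.01\pm0.13$ & $-0.08\pm0.09$\\
$x_F>0$ & $-0.32\pm0.13$ & $0.28\pm0.20$ & $0.15\pm0.14$\\ \hline
\end{tabular}
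\end{center}
\end{table}

The result is stable under the following checks.
\begin{itemize}
\item Nuclear effects and efficiencies may bias $r$, and the bubble-chamber rates
compiled in~\cite{yields} suggest $r$ between 2 and 3. These two values give
$P_0=0.04\pm0.08$ and $0.01\pm0.07$.
\item Equation (\ref{eq:half}), which does not need (ii), gives
$P_{1/2}=0.04\pm0.08$. For $|\delta|\le1$ we have $|\Delta_W|\le0.06$.
\item Equation (\ref{eq:sig}) gives $|\Delta_\Sigma|\le0.87f$. This is $0.09$ for
$f=0.1$, which is the order of the measured fraction~\cite{yields}.
\end{itemize}

The transverse polarization provides a control, since (\ref{eq:proj}) holds for
every spin component. NOMAD finds $-0.09\pm0.05$ and $-0.30\pm0.04$ in its two
samples. From (\ref{eq:num}) we get $-0.54\pm0.10$ for the isoscalar remnant and
$-0.01\pm0.07$ for the isovector one. The pattern is the reverse of the
longitudinal one. The isoscalar channel can thus carry a large polarization, as
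expected when a scalar diquark joins an $s$ quark~\cite{AGI,Kerbizi}.

Imposing (\ref{eq:null}) gives $P'=0.844P_1$ and $P''=0.448P_1$. A one-parameter
fit to the full samples yields
\begin{equation}
P_1=-0.275\pm0.049,\qquad \chi^2=1.0\ \ \mbox{for one degree of freedom}.
\label{eq:fit}
\end{equation}
The other two points fitted in~\cite{Naumov,EKN} refer to $W^2$ intervals on the
whole target. They measure only
\[
P=\frac{(2r-1)P_0+3P_1}{2r+2}.
\]
With $P_0=0$ and the same $r$, the values $-0.34\pm0.06$ and $-0.06\pm0.04$
correspond to $P_1=-0.55\pm0.10$ and $-0.10\pm0.06$. Both lie in the range
constructed in Sec.~\ref{sec:frag}. None of the four points therefore requires
correlated strangeness.

This does not prove that $C_0=0$, and an exclusion depends on $\lambda$ and
$\Delta'$. As an example, $\lambda=0.8$ and $C_0=-0.25$ give $P_0=-0.20$ if the
corrections are neglected. That is 3.0 standard deviations from the full-sample
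result. The distance falls to 2.1 with the largest allowed $\Delta_\Sigma$, and is
1.5 for $x_F<0$ alone. We have not used the bubble-chamber data~\cite{bubble},
which have much larger errors. Some of their antineutrino values are more negative
than those of NOMAD, so a new $\bar\nu p$ measurement would be valuable.

The separation also bears on other models. The fluctuation $N\to K\lam$ leaves an
isoscalar remnant when the light quark of the kaon is struck. Its prediction of
zero polarization~\cite{MT} is therefore compatible with NOMAD. Likewise, the
vanishing scalar-diquark spin transfer of~\cite{Zhao} agrees with $P_0$, but the
isovector channel omitted there is strongly polarized.

For charged leptons in the valence region, (\ref{eq:WE}) and the squared quark
charges give cross sections proportional to $4\sigma_0+3\sigma_1$ on the proton
and $5\sigma_0+\frac{15}{2}\sigma_1$ on the deuteron. Here $P_q=-P_BD(y)$, where
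$P_B$ is the beam polarization and $D(y)$ is the depolarization factor. The spin
transfers $D_{LL}=P_\Lambda/[P_BD(y)]$ follow from the neutrino quantities:
\begin{equation}
D^p_{LL}=-\frac{(4r-2)P_0+3P_1}{4r+1},\qquad
D^d_{LL}=-\frac{(2r-1)P_0+3P_1}{2r+2}.
\end{equation}
We take $P_0=0$ and rescale (\ref{eq:fit}) to $\alpha_\Lambda=0.746$~\cite{PDG}.
For kinematics like those of NOMAD and $r=1.43$, this predicts
\[
D^p_{LL}=0.11\pm0.02,\qquad D^d_{LL}=0.15\pm0.03,\qquad D^p_{LL}/D^d_{LL}=0.72 ,
\]
with statistical errors only. The size agrees with the HERMES value
$0.11\pm0.10\pm0.03$~\cite{hermes}, although the kinematics differ.

A positive spin transfer on the proton is thus expected without any correlated
strangeness. The analogue of (\ref{eq:null}) for charged leptons is
\begin{equation}
5\,\sigma_{\ell p}D^p_{LL}=2\,\sigma_{\ell d}D^d_{LL},
\end{equation}
where $\sigma_{\ell d}$ is the $\lam$ cross section per deuteron. Hydrogen and
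deuterium data from CLAS12 could test this relation. A cut to large Bjorken $x$
would suppress the sea term, and subtracting reconstructed $\Sigma^0$ decays would
remove $\Delta_\Sigma$.

\end{document}
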